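\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{shortassumption}{A\!}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\hat}[1]{\widehat{#1}}
\renewcommand{\tilde}[1]{\widetilde{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\df}{\operatorname{df}}
\newcommand{\ttop}{^{\top}}
\newcommand{\op}{_{\mathrm{op}}}
\newcommand{\im}{\mathrm{i}}

\title{A Residual Bootstrap for High-Dimensional Regression\\ with Arbitrary Random Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lopes (2014) proved that a residual bootstrap (RB) based on ridge regression approximates the laws of all $n$ fitted mean responses when $p/n$ stays away from $0$ and $1$. His theorem assumes a Gaussian design, power-law decay of the covariance eigenvalues, and four moments for the errors. We show that a correction of the residuals makes all three assumptions unnecessary. Suppose that the rows of the design are i.i.d.\ from \emph{any} distribution, that $\limsup p/n<1$, and that the errors have finite variance. Then, conditionally on the design, the corrected RB is consistent in the Mallows metric for \emph{all} estimable least-squares contrasts at once, with no restriction on the coefficients. For ridge contrasts, its error equals the standardized bias up to a vanishing term. The dimension $p$ may also be replaced by the ridge degrees of freedom, which allows $p>n$. The proof rests on a distribution-free property of hat matrices: for such designs, a positive fraction of the rows have only small off-diagonal entries. For deterministic designs, the threshold for $p/n$ drops from $1$ to $1/2$, and a condition on the error law becomes necessary. Lastly, we bound the bias of mean responses for sub-Gaussian designs with a general spectrum, and determine the exact range of regularization exponents in Lopes's setting.
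\end{abstract}

\section{Introduction}\label{sec:intro}
The residual bootstrap (RB) treats the residuals of a regression as if they were the errors. This is justified when the number of predictors $p$ is small relative to the sample size $n$~\cite{freedman}, but not when the two are comparable~\cite{bf83,mammen}. In the latter regime, Bickel and Freedman~\cite{bf83} exhibited contrasts for which RB fails even after the residuals have been rescaled. Positive results have since been obtained by assuming sparse coefficients, a nearly low-rank design, or a specific model for the predictors. The question we address is how much of this structure is really needed.

\paragraph{The model and its contrasts.} We observe $X\in\R^{n\times p}$, with rows $X_1\ttop,\dots,X_n\ttop$, together with
\begin{equation}\label{model}
Y=X\beta+\ve .
\end{equation}
The entries of $\ve$ are independent of $X$ and i.i.d.\ from an unknown law $F_0$ with mean $0$ and variance $\sigma^2\in(0,\infty)$. The law $F_0$ is held fixed, while $p$, $\beta$, and the distribution of $X$ may change with $n$. For $\rho\geq0$, the ridge estimator and its hat matrix are
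$$\hat\beta_\rho:=(X\ttop X+\rho I)^{+}X\ttop Y,\qquad H_\rho:=X(X\ttop X+\rho I)^{+}X\ttop,$$
where $+$ denotes the pseudo-inverse, so that $\rho=0$ gives least squares. The goal is to estimate the law of a contrast $c\ttop(\hat\beta_\rho-\beta)$ given $X$. The vector $c$ may depend on $X$, and the leading example is $c=X_i$, which yields an interval for the mean response $X_i\ttop\beta$.

\paragraph{Intuition for the role of a random design.} Consider a one-way layout with $p=n/2$ groups. If every group has exactly two members, then the residuals only reveal differences $\ve_i-\ve_j$. These do not distinguish $F_0$ from its mirror image, and no bootstrap can succeed. Suppose instead that the group labels are i.i.d.\ uniform. In one respect the problem is now harder: many observations are alone in their group, and for these $X_i\ttop(\hat\beta_0-\beta)=\ve_i$, so the whole of $F_0$ must be learned. On the other hand, for each $k$, a positive fraction of the observations lie in groups larger than $k$. Their residuals consist of a multiple of $\ve_i$ plus many small independent terms. A sum of such terms is nearly Gaussian, and a Gaussian convolution factor can be removed.

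Our central observation is that residuals of this kind occur for \emph{every} i.i.d.\ design. Roughly, if the fit at $X_i$ relies heavily on one other observation, then independence gives a positive chance that the sample contains a second observation that would serve equally well. Having both strictly lowers the leverage of $X_i$. Hence, the rows of lowest leverage cannot rely heavily on any single observation.

\paragraph{Contributions and outline.} Our starting point is Theorem~4 of Lopes~\cite{lopes}. It establishes RB consistency for the contrasts $c=X_1,\dots,X_n$ under the following conditions: the rows are $N(0,\Sigma)$ with $\lambda_j(\Sigma)\asymp j^{-\eta}$, the ratio $p/n$ stays in a compact subset of $(0,1)$, $\|\beta\|_2\lesssim1$, $F_0$ has four moments, and $\rho=n^{1-\gamma}$ with $\frac{\eta}{1+\eta}<\gamma<\min\{\eta,1\}$. We improve on this in three ways.
\begin{enumerate}
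\item Theorem~\ref{thm:main}, our main result, shows that a corrected RB is consistent for every contrast whose bias is negligible, under an arbitrary row distribution. When $\limsup p/n<1$, this covers all estimable least-squares contrasts, with no condition on $\beta$, on the spectrum, or on the moments of the design.
\item Theorem~\ref{thm:mean} shows when the bias of the ridge mean responses is negligible, and contains Lopes's consistency theorem as a special case. In his setting, the admissible exponents turn out to be exactly $\gamma>\min\{\frac{2\eta}{3},\frac{\eta}{1+\eta}\}$.
\item Theorems~\ref{thm:fixed} and~\ref{thm:lower} identify $p/n=1/2$ as the threshold for deterministic designs, and show that the dimension condition for random designs cannot be relaxed by any power of $n$.
\end{enumerate}

After~\cite{lopes}, the closest work is that of El Karoui and Purdom~\cite{ekp}, who proposed deconvolving leave-one-out residuals before resampling them. They treat pre-specified contrasts, for robust regression as well as least squares, and rely on an asymptotic description of the residuals for designs of elliptical type. They also note that their corrections depend on the data-generating model, and suggest that a universal method may be hard to find. For least squares and ridge with i.i.d.\ rows, Theorem~\ref{thm:main} provides one. Zhang and Politis~\cite{zp} bootstrap a thresholded ridge estimator, under sparsity-type conditions and for contrasts in which no observation has a large weight. Liang and Ma~\cite{liangma} prove variance consistency of a diffusion-based pairs bootstrap for strongly log-concave designs with Gaussian errors. Invariance arguments give exact tests in some designs with many predictors~\cite{leibickel,halkiewicz}, but they do not estimate the law of a contrast.

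Several of our tools have precedents. Recovering an error law from characteristic functions of linear combinations is a standard approach in panel data~\cite{kotlarski,ew,ab}, where Neumann~\cite{neumann} used a minimum-distance fit. Leverage below $1/2$ appears in the variance estimation results of~\cite{cjn}. The Fourier distance in our argument for fixed designs comes from~\cite{gtw}, and one of our counterexamples adapts a band-limited construction known for higher-order autocorrelations~\cite{yi}. We are not aware of a precedent for the property of hat matrices in Theorem~\ref{thm:deloc}.

Section~\ref{sec:method} describes the method, Section~\ref{sec:main} states the positive results, and Section~\ref{sec:lower} gives the counterexamples. The proofs are in the appendices.

\paragraph{Notation and conventions.} We write $\varphi_G$ for the characteristic function of a law $G$, and $\omega$ for the standard normal law. A law is called centered if it has mean zero and finite variance. The relations $\lesssim$ and $\asymp$ hold for all large $n$, up to constants that do not depend on $n$. Between symmetric matrices, they refer to the Loewner order $\preceq$. The positive constants $C$ and $c_0$ may change from line to line.

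\section{Problem setup and methodology}\label{sec:method}

\paragraph{Problem setup.} We follow the notation of~\cite{lopes}. Put $a_\rho(c):=X(X\ttop X+\rho I)^+c$, so that
$$c\ttop(\hat\beta_\rho-\beta)=a_\rho(c)\ttop\ve+b_\rho(X;c),\qquad b_\rho(X;c):=c\ttop\big(\E[\hat\beta_\rho|X]-\beta\big).$$
The conditional law of this variable is denoted by $\Psi_\rho(F_0;c)$, and its variance is $v_\rho(X;c):=\sigma^2\|a_\rho(c)\|_2^2$. Given a centered estimate $\hat F$ of $F_0$, the RB approximation $\Phi_\rho(\hat F;c)$ is the law of $a_\rho(c)\ttop\ve^*$ given the data, where $\ve^*$ has i.i.d.\ entries from $\hat F$.

\paragraph{The pilot residuals.} In the two-stage scheme of~\cite{lopes}, one chooses a pilot parameter $\varrho$ and takes $\hat F$ to be $\hat F_\varrho$, the empirical law of the centered entries of $\hat e:=Y-X\hat\beta_\varrho$. Writing $M:=I-H_\varrho$, we have $\hat e=M\ve+MX\beta$. The singular value decomposition of $X$ gives $0\preceq M\preceq I$ and
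\begin{equation}\label{basic}
\textstyle\sum_{j}M_{ij}^2\leq M_{ii}\leq1,\qquad \|MX\beta\|_2^2\leq\frac{\varrho}{4}\|\beta\|_2^2 .
\end{equation}
Near low-rank structure makes it possible to have $M$ close to $I$ on average while $MX\beta$ remains small. We will only require the second of these properties.

\paragraph{Correcting the residuals.} If the errors had law $G$, then $(M\ve)_i$ would have characteristic function
$$\psi_{i,G}(t):=\textstyle\prod_{j=1}^n\varphi_G(M_{ij}t).$$
We measure the fit of $G$, and estimate the variance, by
\begin{equation}\label{Qdef}
Q(G):=\frac1n\sum_{i=1}^n\int\big|\exp(\im t\hat e_i)-\psi_{i,G}(t)\big|^2\,\omega(dt),\qquad \hat\sigma^2:=\frac{\|\hat e\|_2^2}{\tr(M^2)},
\end{equation}
with $\hat\sigma:=0$ if $M=0$. Each residual is compared with its own predicted law, so the informative rows do not have to be located in advance. Let $G_z$ be the empirical law of the entries of $z\in\R^n$. The \emph{corrected residuals} are any measurable choice of
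\begin{equation}\label{corrected}
\tilde e\in\operatorname{argmin}\big\{Q(G_z)\ :\ \textstyle\sum_jz_j=0,\ \ \frac1n\|z\|_2^2=\hat\sigma^2\big\},
\end{equation}
and we set $\tilde F_\varrho:=G_{\tilde e}$. The minimum exists by compactness.

\paragraph{Resampling algorithm.}
\begin{enumerate}\itemsep 0pt
\item Choose $\rho$ and $\varrho$, and compute $\hat e$. When $\limsup p/n<1$, both parameters may be $0$.
\item Compute the corrected residuals $\tilde e$ from~\eqref{corrected}.
\item Repeatedly draw $\ve_1^*,\dots,\ve_n^*$ with replacement from $\tilde e$, and record $a_\rho(c)\ttop\ve^*$.
\item With $\hat q_\alpha$ the $\alpha$-quantile of these values, report $[c\ttop\hat\beta_\rho-\hat q_{1-\alpha/2},\ c\ttop\hat\beta_\rho-\hat q_{\alpha/2}]$.
\end{enumerate}
We disregard Monte Carlo error. The problem~\eqref{corrected} is not convex, but it need not be solved exactly. The proofs only use that $\tilde F_\varrho$ is centered, has variance $\hat\sigma^2$, and satisfies $Q(\tilde F_\varrho)\leq Q(F_0)+o_\P(1)$. For instance, one may fix a sequence of finitely supported laws that is dense, in the metric $d_2$ below, among the laws with mean $0$ and variance $1$. It is then enough to rescale the first $n$ of these laws by $\hat\sigma$ and keep the best, which takes $n$ evaluations of $Q$.

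\section{Main results}\label{sec:main}

\paragraph{The Mallows metric.} Let $d_2^2(F,G)$ be the infimum of $\E(U-V)^2$ over all couplings of $U\sim F$ and $V\sim G$. When $v_\rho=v_\rho(X;c)$ is positive, we assess RB through
$$\err_\rho(\hat F;c):=d_2^2\Big(\tfrac{1}{\sqrt{v_\rho}}\Psi_\rho(F_0;c),\ \tfrac1{\sqrt{v_\rho}}\Phi_\rho(\hat F;c)\Big).$$
The next statement is contained in Theorem~1 of~\cite{lopes} and its proof. It also follows at once from parts (c) and (d) of Lemma~\ref{lem:mallows} in Appendix~\ref{app:background}, including when $\rho=0$.

\begin{lemma}[Lopes, 2014]\label{lem:lopes}
For every centered $\hat F$, every $\rho\geq0$, and every $c$ with $v_\rho(X;c)>0$,
$$0\ \leq\ \err_\rho(\hat F;c)-\frac{b_\rho^2(X;c)}{v_\rho(X;c)}\ \leq\ \frac{d_2^2(\hat F,F_0)}{\sigma^2}.$$
\end{lemma}

Thus $b_\rho^2/v_\rho$ is the smallest error that any choice of $\hat F$ can achieve, and it is the error of an oracle who knows $F_0$.

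\subsection{Recovering the error law from a fixed design}

\begin{shortassumption}\label{A:pilot}
The pilot parameter $\varrho\geq0$ is non-random and satisfies $\varrho\|\beta\|_2^2/n\to0$.
\end{shortassumption}

This assumption is vacuous for $\varrho=0$. Let $\ell_i:=\max_{j\neq i}|M_{ij}|$ be the largest influence of another observation on the $i$th residual.

\begin{theorem}[consistency criterion]\label{thm:fixed}
Suppose that the designs are deterministic, that A\ref{A:pilot} holds, and that one of the following is true.
\begin{enumerate}
\item[(i)] There is $\mu_0>0$ such that, for every $\tau>0$,
$$\liminf_{n\to\infty}\tfrac1n\#\{i: M_{ii}\geq\mu_0,\ \ell_i\leq\tau\}>0.$$
\item[(ii)] We have $\limsup\frac1n\tr(H_\varrho)<\frac12$, and $\varphi_{F_0}$ does not vanish identically on any open interval.
\end{enumerate}
Then $\E[d_2^2(\tilde F_\varrho,F_0)\,|\,X]\to0$.
\end{theorem}

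\paragraph{Remarks.} Since $\tr(H_\varrho)\leq p$, part (ii) applies to every sequence of designs with $\limsup p/n<1/2$. Its condition on $F_0$ allows isolated zeros of $\varphi_{F_0}$, and so it covers all laws with an exponential moment, as well as Student's $t$ laws. Part (i) asks nothing of $F_0$ beyond a finite variance, and the fraction of rows involved may tend to zero with $\tau$ at any speed.

\subsection{The hat matrix of an i.i.d.\ design}

\begin{shortassumption}\label{A:iid}
The rows of $X$ are i.i.d., and there is a constant $\kappa\in(0,1)$ such that $\E[\tr(H_\varrho)]\leq\kappa n$ for all large $n$.
\end{shortassumption}

The row distribution is otherwise unrestricted. It may be discrete or degenerate, it need not have any moments, and it may change arbitrarily with $n$. The trace condition holds whenever $p\leq\kappa n$. It can also hold for $p>n$, since if $\Sigma=\E[X_1X_1\ttop]$ exists and $\varrho>0$, the concavity of $S\mapsto\tr(S(S+\varrho I)^{-1})$ gives
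\begin{equation}\label{jensen}
\E[\tr(H_\varrho)]\leq\df_1(\varrho),\qquad\text{where}\quad \df_k(\varrho):=\sum_{j=1}^p\Big(\frac{\lambda_j(\Sigma)}{\lambda_j(\Sigma)+\varrho/n}\Big)^k .
\end{equation}

\begin{theorem}\label{thm:deloc}
Suppose that $\varrho\geq0$ is non-random and that A\ref{A:iid} holds. Then for every $\tau>0$, there is a constant $\pi(\tau)>0$ such that
$$\P\Big(\tfrac1n\#\big\{i: M_{ii}\geq\tfrac{1-\kappa}{2},\ \ell_i\leq\tau\big\}\geq\pi(\tau)\Big)\to1 .$$
\end{theorem}

\paragraph{Remarks.} The conclusion need not hold for most rows, as the random one-way layout in Section~\ref{sec:intro} shows. Also, independence cannot be weakened to exchangeability. If the rows of the layout with groups of size two are randomly permuted, then $M_{ii}=\ell_i=1/2$ for all $i$ when $\varrho=0$.

\subsection{All contrasts, conditionally on an arbitrary random design}

The two preceding theorems combine to give our main result.

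\begin{theorem}\label{thm:main}
Suppose that A\ref{A:pilot} and A\ref{A:iid} hold. Then there are numbers $\delta_n\to0$ such that, with probability tending to $1$ over $X$,
\begin{equation}\label{mainbound}
\E\bigg[\ \sup_{\rho\geq0}\ \ \sup_{c\,:\,v_\rho(X;c)>0}\ \Big|\err_\rho(\tilde F_\varrho;c)-\frac{b_\rho^2(X;c)}{v_\rho(X;c)}\Big|\ \ \bigg|\ X\bigg]\leq\delta_n .
\end{equation}
In particular, if the rows are i.i.d.\ and $\limsup p/n<1$, then for any $\beta$, with probability tending to $1$,
\begin{equation}\label{olsbound}
\E\Big[\sup_{c}\ \err_0(\tilde F_0;c)\ \Big|\ X\Big]\leq\delta_n,
\end{equation}
where the supremum is over all non-zero $c$ in the row space of $X$.
\end{theorem}

\paragraph{Remarks.} The bound~\eqref{olsbound} includes the rows of highest leverage, for which a normal approximation can fail. If $F_0$ has no atoms, then the interval in Section~\ref{sec:method} has conditional coverage $1-\alpha+o_\P(1)$, uniformly over any family of pairs $(\rho,c)$ determined by $X$ on which $b_\rho^2/v_\rho\to0$ uniformly (see Appendix~\ref{app:main}). As in~\cite{lopes}, the approximation is uniform over the marginal laws of the contrasts, and is not a statement about their joint law. The proof uses compactness and does not give a rate for $\delta_n$.

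\subsection{Mean responses under ridge regularization}

Taking $\rho>0$ shortens the intervals at the price of a bias. To quantify this trade-off for all rows at once, we impose a tail condition, but still no decay condition. Designs of the following kind are also used in~\cite{bllt}, and they include all centered Gaussian designs.

\begin{shortassumption}\label{A:subg}
We have $X_i=U\Lambda^{1/2}Z_i$, where $\Sigma=U\Lambda U\ttop$ is a spectral decomposition, and the entries of $Z_1,\dots,Z_n$ are i.i.d.\ with mean $0$, variance $1$, and sub-Gaussian norm bounded by a constant. Also, $\rho>0$ is non-random, and $\df_1(\rho)\leq\kappa n$ for a constant $\kappa\in(0,1)$.
\end{shortassumption}

Define $N(\rho):=\df_2(\rho)+\df_1(\rho)^2/n$, and note that $N(\rho)\leq2\df_1(\rho)\leq2n$ under A\ref{A:subg}.

\begin{lemma}\label{lem:bv}
Suppose that A\ref{A:subg} holds and $N(\rho)/\log n\to\infty$. Then with probability $1-O(1/n)$, uniformly in $i=1,\dots,n$,
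$$b_\rho^2(X;X_i)\lesssim\frac{\rho\|\beta\|_2^2\log n}{n}\qquad\text{and}\qquad v_\rho(X;X_i)\asymp\frac{N(\rho)}{n}.$$
\end{lemma}

\begin{theorem}\label{thm:mean}
Suppose that A\ref{A:subg} holds.
\begin{enumerate}
\item[(i)] Assume that
\begin{equation}\label{biascond}
(1+\rho\|\beta\|_2^2)\log(n)/N(\rho)\to0 .
\end{equation}
Then $\E[\max_{i}\err_\rho(\tilde F_\varrho;X_i)\,|\,X]\to0$ in probability, for $\varrho=\rho$ and for any other $\varrho$ satisfying A\ref{A:pilot} and A\ref{A:iid}. The same holds for the uncorrected law $\hat F_\varrho$ if $\varrho>0$ satisfies A\ref{A:pilot} and $\df_1(\varrho)=o(n)$.
\item[(ii)] Let $n\lesssim p\leq\kappa n$, $\lambda_j(\Sigma)\asymp j^{-\eta}$, and $\rho=n^{1-\gamma}$, where $\eta,\gamma>0$, and put
$$\gamma_*:=\min\big\{\tfrac{2\eta}{3},\tfrac{\eta}{1+\eta}\big\}.$$
If $\gamma>\gamma_*$ and $\|\beta\|_2\lesssim1$, then~\eqref{biascond} holds. If $\gamma\leq\gamma_*$ and the design is Gaussian, then there are non-random unit vectors $\beta$ such that, with probability tending to $1$, every centered $\hat F$ satisfies $\max_i\err_\rho(\hat F;X_i)\gtrsim1$.
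\end{enumerate}
\end{theorem}

\paragraph{Remarks.} In the setting of (ii), any $\varrho=n^{1-\theta}$ with $0<\theta<\eta$ has $\df_1(\varrho)=o(n)$. Hence Theorem~4 of~\cite{lopes} is recovered for its original algorithm, with two error moments and without Gaussianity. Its upper limit on $\gamma$ disappears, and its lower limit is improved when $\eta<1/2$. By Lemma~\ref{lem:bv}, the variances tend to zero exactly when $\gamma<\eta$.

Part (i) also applies well outside that setting. If $\lambda_j(\Sigma)\asymp j^{-\eta}$ with $\eta>1$ and $\|\beta\|_2\lesssim1$, it allows any $p\geq n$ with $\frac{\eta}{1+\eta}<\gamma<\eta$, since $\df_1(\rho)\asymp\df_2(\rho)\asymp n^{\gamma/\eta}$. If $\Sigma=I$ and $n\lesssim p\leq\kappa n$, it allows any $\rho\leq n$ with $\rho\|\beta\|_2^2=o(n/\log n)$.

\section{Counterexamples}\label{sec:lower}

We now show that the restrictions in Theorems~\ref{thm:fixed} and~\ref{thm:main} are not artifacts of our method. The target is the standardized law of a single least-squares mean response, $\bar\Psi(F):=\Psi_0(F;X_1)/\sqrt{v_0(X;X_1)}$.

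\begin{theorem}\label{thm:lower}
In each case below, there are designs, two centered laws $F,F'$ with equal variances and finite fourth moments, and a number $\delta>0$, such that every estimator $\hat\Psi=\hat\Psi(X,Y)$ satisfies
$$\liminf_{n\to\infty}\ \max_{F_0\in\{F,F'\}}\ \sup_{\beta\in\R^p}\ \P\Big(d_2\big(\hat\Psi,\bar\Psi(F_0)\big)\geq\delta\Big)\geq\tfrac12 .$$
\begin{enumerate}\itemsep 0pt
\item[(i)] The design is deterministic with $n=2p$, and $\varphi_F,\varphi_{F'}$ have no zeros.
\item[(ii)] The design is deterministic with $n=kp$, for any given integer $k\geq2$.
\item[(iii)] The rows are i.i.d.\ and $n-\E[\tr(H_0)]\gtrsim n^{1-\alpha}$, for any given $\alpha\in(0,1)$.
\end{enumerate}
\end{theorem}

Case (i) shows that the constant $1/2$ in Theorem~\ref{thm:fixed}(ii) is optimal. Case (ii) shows that its condition on $\varphi_{F_0}$ cannot be dropped, however small the constant ratio $p/n$ is. Case (iii) shows that the gap $1-\kappa$ in A\ref{A:iid} cannot be allowed to vanish at any polynomial rate.

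\appendix

\section{Proof of Theorem~\ref{thm:fixed}}\label{app:fixed}

Under either hypothesis, there is $\mu_0>0$ such that the fraction of rows with $M_{ii}\geq\mu_0$ stays bounded away from zero. Under (ii), we may and do take $\mu_0\in(\frac12,1)$, because this fraction is at least $\frac1n\tr(M)-\mu_0$. In both cases $\tr(M^2)\gtrsim n$. Define
$$D_i(G):=\int|\psi_{i,G}-\psi_{i,F_0}|^2\,d\omega,\qquad D(G):=\frac1n\sum_{i=1}^nD_i(G).$$
For centered laws $G$ and $G'$, Lemma~\ref{lem:mallows}(c) and~\eqref{basic} give $|\psi_{i,G}(t)-\psi_{i,G'}(t)|\leq|t|\,d_2(G,G')$. Consequently,
\begin{equation}\label{lipschitz}
|Q(G)-Q(G')|\leq4\,d_2(G,G'),\qquad \big|\sqrt{D(G)}-\sqrt{D(G')}\big|\leq d_2(G,G').
\end{equation}
We show in turn that $\hat\sigma^2$ is consistent, that $Q-Q(F_0)$ approximates $D$, and that $D$ identifies $F_0$. Throughout, $m_K:=\E[\ve_1^2\,1\{|\ve_1|>K\}]$.

\subsection{The variance estimate}

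\begin{lemma}\label{lem:sigma}
Under the conditions of Theorem~\ref{thm:fixed}, $\E|\hat\sigma^2-\sigma^2|\to0$.
\end{lemma}

\begin{proof}
Let $A=M^2$. The off-diagonal part of $\ve\ttop A\ve$ has second moment $2\sigma^4\sum_{i\neq j}A_{ij}^2\leq2\sigma^4n$. Truncating at level $K$ gives $\E|\sum_iA_{ii}(\ve_i^2-\sigma^2)|\leq K^2\sqrt n+2nm_K$. As $K$ is arbitrary, $\E\big|\|M\ve\|_2^2-\sigma^2\tr(M^2)\big|=o(n)$. By~\eqref{basic} and A\ref{A:pilot}, we have $\|MX\beta\|_2^2=o(n)$, and so $\E\big|\|\hat e\|_2^2-\|M\ve\|_2^2\big|=o(n)$ by Cauchy--Schwarz. It remains to divide by $\tr(M^2)\gtrsim n$.
\end{proof}

\subsection{Uniform approximation of the criterion}

\begin{lemma}\label{lem:ulln}
Let $\mathcal G$ be the set of centered laws with variance at most $V:=2\sigma^2$. For any deterministic designs satisfying A\ref{A:pilot},
$$\E\sup_{G\in\mathcal G}\big|Q(G)-Q(F_0)-D(G)\big|\to0 .$$
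\end{lemma}

\begin{proof}
For $t\in\R$, $G\in\mathcal G$, and $x\in\R^n$, put
$$f_G(x):=\frac1n\operatorname{Re}\sum_{i=1}^n\exp\big(\im t(Mx)_i\big)\,\overline{\psi_{i,G}(t)},\qquad W(t):=\sup_{G\in\mathcal G}\big|f_G(Y)-\E f_G(\ve)\big| .$$
Expanding the square in~\eqref{Qdef} around $\psi_{i,F_0}$ shows that the supremum in the lemma is at most $4\int W\,d\omega$. Since $W\leq2$, it suffices to prove $\E W(t)\to0$ for each fixed $t$. We may replace $Y$ by $\ve$ in $W(t)$, at a cost of at most $|t|\,\|MX\beta\|_2/\sqrt n\to0$.

\emph{Reduction to polynomially many laws.} For $s\in(0,1]$, let $u_G(s):=(1-\varphi_G(ts))/s^2$. The bounds $|1-\varphi_G(y)|\leq Vy^2/2$ and $|\varphi_G'(y)|\leq V|y|$ give
$$|u_G(s)|\leq Vt^2/2,\qquad |s\,u_G'(s)|\leq2Vt^2 .$$
Fix $\zeta>0$, and split the complex disc of radius $Vt^2/2$ into finitely many cells of diameter at most $\zeta$. Classify each $G$ by the cells containing $u_G(\exp(-k\zeta))$ for $0\leq k\leq\lceil\log(n)/\zeta\rceil$. There are at most $n^C$ classes, with $C=C(t,V,\zeta)$. If $G$ and $G'$ are in the same class, then $|u_G-u_{G'}|\leq(1+4Vt^2)\zeta$ on $[1/n,1]$. As $|\varphi_G-\varphi_{G'}|$ is even, it follows that
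$$|\psi_{i,G}(t)-\psi_{i,G'}(t)|\leq\sum_{j:M_{ij}\neq0}M_{ij}^2\,\big|(u_G-u_{G'})(|M_{ij}|)\big|\leq(1+4Vt^2)\zeta+Vt^2/n .$$
Restricting the supremum to one representative of each class therefore costs at most twice the right side.

\emph{Concentration.} Let $\ve^K$ have entries $\ve_j1\{|\ve_j|\leq K\}$. From $\|M\|\op\leq1$ and~\eqref{basic}, we have $\|\nabla f_G\|_2\leq|t|/\sqrt n$ and $|\partial_j^2f_G|\leq t^2/n$. By the first bound, replacing $\ve$ with $\ve^K$ changes the expected supremum by at most $2|t|\sqrt{m_K}$. On $[-K,K]^n$, altering the $j$th coordinate of $x$ changes $f_G(x)$ by at most $2K|\partial_jf_G(x)|+2K^2t^2/n$. The squares of these quantities sum to at most $8(K^2t^2+K^4t^4)/n$. By Lemma~\ref{lem:conc}(b) and a union bound, the expected maximum of $|f_G(\ve^K)-\E f_G(\ve^K)|$ over the representatives is $O(\sqrt{\log(n)/n})$. Altogether,
$$\limsup_{n\to\infty}\E W(t)\leq2(1+4Vt^2)\zeta+2|t|\sqrt{m_K},$$
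and we let $\zeta\to0$ and $K\to\infty$.
\end{proof}

\subsection{Identification}

\begin{lemma}\label{lem:ident}
Assume (i) or (ii) of Theorem~\ref{thm:fixed}. If $G_n$ are non-random centered laws with $\var(G_n)\to\sigma^2$ and $D(G_n)\to0$, then $d_2(G_n,F_0)\to0$.
\end{lemma}

\begin{proof}
It is enough to find, in any subsequence, a further subsequence along which the conclusion holds. We pass to subsequences without relabeling. By tightness and the bound on second moments, we may assume that $G_n$ converges weakly to a centered law $G$ with $\var(G)\leq\sigma^2$.

\emph{Step 1: No variance is lost.} Choose rows $i=i(n)$ with $M_{ii}\geq\mu_0$ and $D_i(G_n)\to0$, and let $\xi_1,\dots,\xi_n$ be i.i.d.\ from $G_n$. We may assume that $M_{ii}\to\mu\geq\mu_0$, that $\sum_{j\neq i}M_{ij}^2\to s^2$, and that $\sum_jM_{ij}\ve_j$ and $\sum_{j\neq i}M_{ij}\xi_j$ converge in law to variables $S$ and $S'$. By dominated convergence, the characteristic functions of $S$ and $\mu\xi+S'$ coincide, where $\xi\sim G$ is independent of $S'$.

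The squares of $\sum_jM_{ij}\ve_j$ are uniformly integrable. Indeed, $\ve_j$ is the sum of a bounded centered variable and a centered variable of arbitrarily small variance. The weighted sums of the former have bounded fourth moments, and those of the latter are small in $L^2$. Hence $\E S^2=(\mu^2+s^2)\sigma^2$, whereas Fatou's lemma gives $\E S'^2\leq s^2\sigma^2$. Thus
$$(\mu^2+s^2)\sigma^2=\mu^2\var(G)+\E S'^2\leq\mu^2\var(G)+s^2\sigma^2 .$$
It follows that $\var(G)=\sigma^2$, so $d_2(G_n,G)\to0$ by Lemma~\ref{lem:mallows}(a). By~\eqref{lipschitz}, $D(G)\to0$ as well. It remains to show that $G=F_0$.

\emph{Step 2: Case (i).} For each $\tau>0$, the minimum of $D_i(G)$ over the rows with $M_{ii}\geq\mu_0$ and $\ell_i\leq\tau$ tends to zero. A diagonal argument gives new rows $i=i(n)$ with $D_i(G)\to0$, $\ell_i\to0$, $M_{ii}\to\mu\geq\mu_0$, and $\sum_{j\neq i}M_{ij}^2\to s^2$, for new values of $\mu$ and $s$. Both $\varphi_G(y)$ and $\varphi_{F_0}(y)$ equal $1-\sigma^2y^2/2+o(y^2)$ near zero. So, for either law, the product over $j\neq i$ in the definition of $\psi_i$ converges to $\exp(-s^2\sigma^2t^2/2)$. Therefore
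$$\int|\varphi_G(\mu t)-\varphi_{F_0}(\mu t)|^2\exp(-s^2\sigma^2t^2)\,\omega(dt)=0,$$
and $G=F_0$.

\emph{Step 3: Case (ii).} Choose rows $i=i(n)$ with $M_{ii}\geq\mu_0>\frac12$ and $D_i(G)\to0$. The functions $\psi_{i,G}-\psi_{i,F_0}$ are $2\sigma$-Lipschitz, so they tend to zero uniformly on compact sets. For $j\neq i$, put $w_j:=M_{ij}/M_{ii}$. By~\eqref{basic},
$$\textstyle\sum_{j\neq i}w_j^2\leq(1-\mu_0)/\mu_0=:r^2<1 .$$
Let $P_n(t):=\prod_{j\neq i}\varphi_{F_0}(w_jt)$ and $\Delta:=\varphi_{F_0}-\varphi_G$. Evaluating $\psi_{i,G}-\psi_{i,F_0}$ at $t/M_{ii}$, and telescoping the products over $j\neq i$, we obtain for each fixed $t$ that
\begin{equation}\label{recursion}
|\Delta(t)|\,|P_n(t)|\leq\textstyle\sum_{j\neq i}|\Delta(w_jt)|+o(1).
\end{equation}
The number $A(T):=\sup_{0<|t|\leq T}|\Delta(t)|/t^2$ is at most $\sigma^2$, and $|P_n(t)|\geq1-\sigma^2t^2/2$. Hence~\eqref{recursion} gives $(1-\sigma^2T^2/2)A(T)\leq r^2A(T)$, which forces $A(T)=0$ for small $T>0$.

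Now suppose that $\Delta=0$ on $[-T,T]$, for some $T>0$. We claim that $\Delta=0$ on $[-T/r,T/r]$. If not, this set contains an open interval $J$ on which $\Delta$ has no zero. Since $|w_j|\leq r$, the sum in~\eqref{recursion} vanishes on $J$, and so $P_n\to0$ on $J$. For $t\in J$, each factor of $P_n(t)$ with $|w_j|\leq r/(\sigma T)$ has modulus at least $1-\sigma^2w_j^2t^2/2\geq\exp(-\sigma^2w_j^2t^2)$. The product of these factors has modulus at least $\exp(-\sigma^2T^2)$. There are at most $\sigma^2T^2$ other factors. Along a subsequence, their number $m$ is constant and their weights converge to non-zero limits $w_1^\circ,\dots,w_m^\circ$. Then $\prod_{k\leq m}\varphi_{F_0}(w_k^\circ t)=0$ on $J$. This is impossible, since $J$ cannot be covered by finitely many closed sets with empty interior. Iterating the claim gives $\Delta=0$ on $\R$.
\end{proof}

\subsection{Completing the proof}
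Let $G^\circ$ be the empirical law of $\ve_1,\dots,\ve_n$, centered and rescaled to have variance $\hat\sigma^2$. With probability tending to $1$, it is well defined and feasible in~\eqref{corrected}. Lemmas~\ref{lem:mallows}(b) and~\ref{lem:sigma} give $d_2(G^\circ,F_0)\to0$ in probability, so $Q(\tilde F_\varrho)\leq Q(F_0)+o_\P(1)$ by~\eqref{lipschitz}. By Lemmas~\ref{lem:sigma} and~\ref{lem:ulln}, there are then numbers $\zeta_n\to0$ such that, with probability tending to $1$, the law $\tilde F_\varrho$ belongs to
$$\{G\text{ centered}:\ D(G)+|\var(G)-\sigma^2|\leq\zeta_n\}.$$
By Lemma~\ref{lem:ident}, the supremum of $d_2(G,F_0)$ over this set tends to zero. Thus $d_2(\tilde F_\varrho,F_0)\to0$ in probability. Finally, the independent coupling gives $d_2^2(\tilde F_\varrho,F_0)\leq\hat\sigma^2+\sigma^2$, which is uniformly integrable by Lemma~\ref{lem:sigma}. \qed

\section{Proof of Theorem~\ref{thm:deloc}}\label{app:deloc}

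Call $g:[0,1]^2\to[0,1]$ a \emph{test function} if it is Lipschitz and, for some $\tau\in(0,1)$, satisfies $g(x,y)=g(x,y\vee\tau)$ for all $x,y$. Put
$$\Gamma_g(M):=\textstyle\sum_ig(M_{ii},\ell_i).$$
We will show that $\Gamma_g(M)/n$ is bounded below, with probability tending to $1$, for a suitable $g$.

We may assume $\varrho>0$. Indeed, $H_{\varrho'}\to H_0$ as $\varrho'\downarrow0$, so $\varrho=0$ can be replaced by $\varrho'>0$ with $\E\|H_{\varrho'}-H_0\|\op\leq1/n$. This preserves A\ref{A:iid} and changes $\Gamma_g(M)/n$ by $o_\P(1)$. For $\varrho>0$,
$$M=\mathcal K^{-1},\qquad\text{where}\quad\mathcal K:=I+XX\ttop/\varrho\succeq I .$$
For $S\subset\{1,\dots,n\}$, let $M^S$ be the residual matrix formed from the rows in $S$, with the same $\varrho$. It is the inverse of the principal submatrix of $\mathcal K$ indexed by $S$.

\subsection{Deleting a row}

\begin{lemma}\label{lem:delete}
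For each test function $g$, there is a constant $C_g$, depending only on $g$, such that $|\Gamma_g(M^S)-\Gamma_g(M^{S\setminus\{j\}})|\leq C_g$ whenever $j\in S$ and $|S|\geq3$.
\end{lemma}

\begin{proof}
Write $M$ and $M'$ for the two matrices, and $\ell_i,\ell_i'$ for their off-diagonal row maxima. By the Schur complement formula, for $i,k\neq j$,
$$M'_{ik}=M_{ik}-u_iu_k,\qquad u_i:=M_{ij}/\sqrt{M_{jj}},$$
and $\sum_iu_i^2\leq1$ by~\eqref{basic}. Hence $\sum_{i\neq j}|M_{ii}-M'_{ii}|\leq1$.

Let $\tau$ be associated with $g$. Define a graph on $S\setminus\{j\}$ by joining distinct $i$ and $k$, written $i\sim k$, when $|M_{ik}|\vee|M'_{ik}|>\tau$. By~\eqref{basic}, its degrees are at most $2/\tau^2$. For $i\neq j$,
$$|\ell_i\vee\tau-\ell_i'\vee\tau|\leq1\{|M_{ij}|>\tau\}+\textstyle\sum_{k\sim i}|u_iu_k| .$$
Summing over $i$ and using $|u_iu_k|\leq(u_i^2+u_k^2)/2$ gives a total of at most $3/\tau^2$. So we may take $C_g=1+L(1+3/\tau^2)$, where $L$ is the Lipschitz constant of $g$ for the $\ell_1$ norm.
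\end{proof}

\subsection{Resampling a block of rows}

\begin{lemma}\label{lem:double}
Let $1\leq b<n/2$, $m=n-b$, and $S=\{1,\dots,m\}$. For $x,\tau>0$, let $q$ be the probability that $M^S_{11}\geq x$ and $\max_{j\in S\setminus\{1\}}|M^S_{1j}|\geq\tau$. Then
$$\P\Big(\frac1{M_{11}}\leq\frac1x-\frac{\tau^2}{2}\Big)\geq\Big(\frac{qb}{n}\Big)^2 .$$
\end{lemma}

\begin{proof}
Let $S_0=\{1,\dots,m-b\}$, and split the remaining $2b$ indices into $B=S\setminus S_0$ and $B'=\{m+1,\dots,n\}$. Define
$$\mathcal E_B:=\big\{M_{11}^{S_0\cup B}\geq x,\ \text{ and }\ |M_{1j}^{S_0\cup B}|\geq\tau\text{ for some }j\in B\big\},$$
and define $\mathcal E_{B'}$ in the same way. The rows $2,\dots,m$ are exchangeable, and a random $b$-subset of them contains any given one with probability $b/(m-1)$. Thus $\P(\mathcal E_B)\geq qb/n$. Given the rows in $S_0$, the events $\mathcal E_B$ and $\mathcal E_{B'}$ are independent and equally likely. By Jensen's inequality, $\P(\mathcal E_B\cap\mathcal E_{B'})\geq(qb/n)^2$.

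For a positive definite matrix $\mathcal K$ with inverse $M$, we have
\begin{equation}\label{variational}
1/M_{11}=\min\{w\ttop\mathcal Kw:w_1=1\},
\end{equation}
with minimizer $w_j=M_{1j}/M_{11}$. Let $w$ and $w'$ be the minimizers for $S_0\cup B$ and $S_0\cup B'$, extended by zeros to $\R^n$. On $\mathcal E_B\cap\mathcal E_{B'}$, both $w\ttop\mathcal Kw$ and $w'^{\top}\mathcal Kw'$ are at most $1/x$. Also, $w$ has an entry of size at least $\tau$ in $B$, where $w'$ vanishes, and the reverse holds in $B'$. Hence $\|w-w'\|_2^2\geq2\tau^2$. Inserting $(w+w')/2$ into~\eqref{variational} and using $\mathcal K\succeq I$ gives
$$\frac1{M_{11}}\leq\frac{w\ttop\mathcal Kw+w'^{\top}\mathcal Kw'}{2}-\frac{(w-w')\ttop\mathcal K(w-w')}{4}\leq\frac1x-\frac{\tau^2}{2},$$
as required.
\end{proof}

\subsection{The rows of lowest leverage}

\begin{lemma}\label{lem:support}
Let $\nu$ be a subsequential weak limit of the laws of $(M_{11},\ell_1)$, and let $\mu$ be the largest first coordinate of a point in its support. Then $\mu\geq1-\kappa$, and $(\mu,0)$ lies in the support of $\nu$.
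\end{lemma}

\begin{proof}
By exchangeability and A\ref{A:iid}, $\E M_{11}=\frac1n\E\tr(M)\geq1-\kappa$, which gives the first claim. The support is compact, so it contains a point $(\mu,y)$. Suppose that $y>0$. Put $\tau=y/2$, and choose $x\in(0,\mu)$ so close to $\mu$ that
$$h:=1/x-\tau^2/2<1/\mu .$$
Take a test function $g$ with $g(\mu,y)=1$ that vanishes outside $[x,1]\times[\tau,1]$. Along the subsequence, $\frac1n\E\Gamma_g(M)\to\int g\,d\nu=:3q_0>0$.

Let $b=\lfloor\zeta n\rfloor$, where $\zeta\in(0,\frac14)$ satisfies $C_g\zeta\leq q_0$, and let $m$, $S$, and $q$ be as in Lemma~\ref{lem:double}. Applying Lemma~\ref{lem:delete} $b$ times gives, for large $n$ in the subsequence,
$$q\geq\tfrac1m\E\Gamma_g(M^S)\geq\tfrac1n\E\Gamma_g(M)-C_g\zeta\geq q_0 .$$
By Lemma~\ref{lem:double}, $\liminf\P(hM_{11}\geq1)\geq(q_0\zeta)^2$ along the subsequence. The portmanteau theorem then shows that $\nu$ gives positive mass to the closed set $\{(x',y')\in[0,1]^2:hx'\geq1\}$. Every point of this set has $x'>\mu$, contrary to the definition of $\mu$. Hence $y=0$.
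\end{proof}

\subsection{Completing the proof}
Fix $\tau\in(0,1)$. Take a test function $g$ that equals $1$ on $[1-\kappa,1]\times[0,\tau/2]$ and vanishes outside $[\frac{1-\kappa}2,1]\times[0,\tau]$. By Lemma~\ref{lem:support}, $\int g\,d\nu>0$ for every subsequential limit $\nu$. Since the laws on $[0,1]^2$ form a compact set,
$$2\pi(\tau):=\liminf_{n\to\infty}\tfrac1n\E\Gamma_g(M)>0 .$$
Lemmas~\ref{lem:delete} and~\ref{lem:conc}(a) give $\var(\Gamma_g(M))\leq C_g^2n$. So $\Gamma_g(M)\geq\pi(\tau)n$ with probability tending to $1$, and $\Gamma_g(M)$ is at most the number of rows counted in the theorem. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $\mathcal X_n$ be the set of designs for which the event in Theorem~\ref{thm:deloc} holds for each of $\tau=1,\frac12,\dots,\frac1{k_n}$. If $k_n\to\infty$ slowly enough, then $\P(X\in\mathcal X_n)\to1$. Every deterministic sequence of designs chosen from the sets $\mathcal X_n$ satisfies condition (i) of Theorem~\ref{thm:fixed}, with $\mu_0=(1-\kappa)/2$. Since $X$ and $\ve$ are independent, applying that theorem to a sequence of near-maximizers shows that
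$$\delta_n:=\sigma^{-2}\sup_{X\in\mathcal X_n}\E[d_2^2(\tilde F_\varrho,F_0)\,|\,X]\to0 .$$
Lemma~\ref{lem:lopes} now gives~\eqref{mainbound}. For~\eqref{olsbound}, take $\varrho=\rho=0$. Then A\ref{A:pilot} is automatic and $\tr(H_0)\leq p$. Also, every non-zero $c$ in the row space has $b_0(X;c)=0$ and $v_0(X;c)>0$. \qed

\paragraph{The remark on coverage.} Suppose that $F_0$ has no atoms. Consider any sequence of designs in $\mathcal X_n$ and of pairs $(\rho,c)$ with $b_\rho^2/v_\rho\to0$. The standardized contrast has the form $T_n=w\ttop\ve/\sigma+o(1)$, with $\|w\|_2=1$. Any subsequence has a further subsequence along which $\|w\|_\infty$ converges and $T_n$ has a limit law. This law is normal if $\|w\|_\infty\to0$, and otherwise it has a rescaled copy of $F_0$ as a convolution factor. In both cases its distribution function $L$ is continuous. The standardized bootstrap law converges to the same limit in probability, so P\'olya's theorem gives $L(\hat q_\alpha/\sqrt{v_\rho})\to\alpha$ in probability. As $L(T_n)$ is asymptotically uniform, the events $T_n<\hat q_\alpha/\sqrt{v_\rho}$ and $T_n\leq\hat q_\alpha/\sqrt{v_\rho}$ both have probability tending to $\alpha$. The sequence was arbitrary, so the coverage converges uniformly.

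\section{Proof of Lemma~\ref{lem:bv}}\label{app:bv}

After rotating $\beta$, we may assume that $\Sigma=\Lambda$ is diagonal, with entries $\lambda_j$, and that $X=Z\Sigma^{1/2}$. Let $T:=\Sigma(\Sigma+\frac\rho nI)^{-1}$, and abbreviate $\df_k=\df_k(\rho)=\tr(T^k)$. For a set $\mathcal I$ of at most two row indices, put
$$S_{\mathcal I}:=\textstyle\sum_{j\notin\mathcal I}X_jX_j\ttop,\qquad R_{\mathcal I}:=(S_{\mathcal I}+\rho I)^{-1},\qquad A_{\mathcal I}:=\Sigma^{1/2}R_{\mathcal I}\Sigma^{1/2}.$$
We omit braces in subscripts, and omit the subscript when $\mathcal I$ is empty. The argument combines a splitting of the spectrum with leave-one-out identities, in the spirit of~\cite{bllt}.

\subsection{Comparison with the population matrix}
We claim that with probability at least $1-Cn^2\exp(-c_0n)$, for all such $\mathcal I$,
\begin{equation}\label{loewner}
S_{\mathcal I}+\rho I\asymp n\Sigma+\rho I,\qquad\text{and hence}\qquad A_{\mathcal I}\asymp T/n .
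\end{equation}
For a unit vector $w\in\R^n$, the vector $Z\ttop w$ has independent standardized entries with bounded sub-Gaussian norm. Apply Lemma~\ref{lem:subg}(a) to $w\ttop ZTZ\ttop w$ with $s=4n$, and take a union bound over a $\frac14$-net of size at most $9^n$. Since $\tr(T)\leq n$ and $\|T\|\op\leq1$, this gives $\|ZT^{1/2}\|\op^2\lesssim n$. Equivalently, $X\ttop X\lesssim n\Sigma+\rho I$, which implies the upper bound in~\eqref{loewner}.

For the lower bound, let $J:=\{j:T_{jj}>\sqrt\kappa\}$. Then $|J|\leq\sqrt\kappa\,n$, and $n\lambda_j\lesssim\rho$ for $j\notin J$. Write $u\in\R^p$ as $u'+u''$, with the two parts supported on $J$ and its complement. By the upper bound,
$$u''^{\top}S_{\mathcal I}u''+n\,u''^{\top}\Sigma u''\lesssim\rho\|u\|_2^2 .$$
If $J$ is non-empty, apply Lemma~\ref{lem:subg}(b) to the submatrix of $Z$ with rows outside $\mathcal I$ and columns in $J$. This yields
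$$n\,u'^{\top}\Sigma u'\lesssim u'^{\top}S_{\mathcal I}u'\leq2u\ttop S_{\mathcal I}u+2u''^{\top}S_{\mathcal I}u''\lesssim u\ttop(S_{\mathcal I}+\rho I)u .$$
The last two displays and a union bound over $\mathcal I$ prove~\eqref{loewner}.

Below, we apply Lemma~\ref{lem:subg}(a) with $s=3\log n$ to $O(n^2)$ quadratic forms. In each of them, the matrix is independent of the vector. All the resulting bounds therefore hold together with~\eqref{loewner}, with probability $1-O(1/n)$.

\subsection{The bias}
Let $q_i:=X_i\ttop R_iX_i\geq0$. The Sherman--Morrison formula gives $RX_i=R_iX_i/(1+q_i)$. Since $b_\rho(X;X_i)=-\rho X_i\ttop R\beta$, we have
$$b_\rho^2(X;X_i)\leq\rho^2(Z_i\ttop\Sigma^{1/2}R_i\beta)^2\lesssim\rho^2\log(n)\,\beta\ttop R_i\Sigma R_i\beta .$$
By~\eqref{loewner}, $R_i\Sigma R_i\lesssim R_i/n\preceq I/(n\rho)$, which proves the bias bound.

\subsection{The variance}
The same formula gives
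\begin{equation}\label{varrep}
\frac{v_\rho(X;X_i)}{\sigma^2}=\frac{q_i^2+Z_i\ttop B_iZ_i}{(1+q_i)^2},\qquad B_i:=\Sigma^{1/2}R_iS_iR_i\Sigma^{1/2}.
\end{equation}
Put $q_{ij}:=X_j\ttop R_{ij}X_j$ for $j\neq i$. As $\df_1\geq N(\rho)/2\gg\log n$, we have $Z_j\ttop TZ_j\asymp\df_1$ for all $j$. So~\eqref{loewner} gives $q_i\asymp q_{ij}\asymp\df_1/n\leq1$. A second use of Sherman--Morrison shows that
$$\tr(B_i)=\sum_{j\neq i}\|\Sigma^{1/2}R_iX_j\|_2^2=\sum_{j\neq i}\frac{Z_j\ttop A_{ij}^2Z_j}{(1+q_{ij})^2}.$$
By~\eqref{loewner} and the monotonicity of eigenvalues, $\tr(A_{ij}^2)\asymp\df_2/n^2$ and $\|A_{ij}^2\|\op\lesssim1/n^2$. Hence
$$c_0\df_2-C\log n\ \leq\ n\tr(B_i)\ \leq\ C(\df_2+\log n).$$
Since $B_i\preceq A_i$, we have $\|B_i\|\op\lesssim1/n$, and so $nZ_i\ttop B_iZ_i$ obeys bounds of the same form. Substituting into~\eqref{varrep} and using $N(\rho)\gg\log n$ gives $v_\rho(X;X_i)\asymp N(\rho)/n$. \qed

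\section{Proof of Theorem~\ref{thm:mean}}

\paragraph{Part (i).} Lemma~\ref{lem:bv} and~\eqref{biascond} show that $\max_ib_\rho^2(X;X_i)/v_\rho(X;X_i)\to0$ in probability. The claim for $\tilde F_\varrho$ then follows from Theorem~\ref{thm:main}. The choice $\varrho=\rho$ satisfies A\ref{A:pilot} because $N(\rho)\leq2n$, and it satisfies A\ref{A:iid} by~\eqref{jensen}.

For the uncorrected residuals, let $F_n$ be the empirical law of the errors. Theorem~2 of~\cite{lopes} states that
$$\E[d_2^2(\hat F_\varrho,F_0)\,|\,X]\leq\tfrac2n\E\big[\|X(\hat\beta_\varrho-\beta)\|_2^2\,\big|\,X\big]+2\,\E d_2^2(F_n,F_0)+\tfrac{2\sigma^2}{n}.$$
The first term equals $\frac2n(\|MX\beta\|_2^2+\sigma^2\tr(H_\varrho^2))$, whose expectation tends to zero by~\eqref{basic}, \eqref{jensen}, and the conditions on $\varrho$. The second tends to zero by Lemma~\ref{lem:mallows}(b), because $d_2^2(F_n,F_0)\leq\frac1n\|\ve\|_2^2+\sigma^2$ is uniformly integrable. Lemma~\ref{lem:lopes} completes this part.

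\paragraph{Part (ii).} Since $\df_1^2\leq p\df_2$, we have
$$N(\rho)\asymp\df_2(\rho)\asymp\sum_{j=1}^p\min\{1,n^{2\gamma}j^{-2\eta}\}\asymp
\begin{cases}
n^{\gamma/\eta}&\text{if }\gamma<\eta,\ \eta>\frac12,\\
n^{2\gamma}\log n&\text{if }\gamma<\eta=\frac12,\\
n^{1+2\gamma-2\eta}&\text{if }\gamma<\eta<\frac12,\\
n&\text{if }\gamma\geq\eta .
\end{cases}$$
In every case $N(\rho)\gg\log n$. Moreover, $\rho\log(n)/N(\rho)$ tends to zero if $\gamma>\gamma_*$, and is bounded away from zero if $\gamma\leq\gamma_*$. This proves the first assertion.

Now let $\gamma\leq\gamma_*$, so that $\gamma<\eta$. Work on the event~\eqref{loewner}, on which $R\preceq C_1(n\Sigma+\rho I)^{-1}$ for a constant $C_1$. By the power law, for large $n$ there is an index $k\asymp n^{\gamma/\eta}$ with $2C_1\rho\leq n\lambda_k(\Sigma)\lesssim\rho$. Let $\beta$ be a corresponding unit eigenvector. The vector of biases is $\mathbf b:=-(I-H_\rho)X\beta$, and
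$$|\mathbf b\ttop X\beta|=\rho(1-\rho\beta\ttop R\beta)\geq\rho/2,\qquad\|X\beta\|_2^2\lesssim n\lambda_k(\Sigma)+\rho\lesssim\rho .$$
By Cauchy--Schwarz, $\|\mathbf b\|_2^2\gtrsim\rho$. For an orthogonal $n\times n$ matrix $O$, replacing $X$ by $OX$ preserves the Gaussian law and sends $\mathbf b$ to $O\mathbf b$. (This invariance also underlies the bias bound in~\cite{lopes}.) So $\mathbf b/\|\mathbf b\|_2$ is uniform on the sphere, and $\max_i\mathbf b_i^2\geq\|\mathbf b\|_2^2\log(n)/n$ with probability tending to $1$. Lemma~\ref{lem:bv} now gives
$$\max_i\frac{b_\rho^2(X;X_i)}{v_\rho(X;X_i)}\gtrsim\frac{\rho\log n}{N(\rho)}\gtrsim1,$$
and the lower bound in Lemma~\ref{lem:lopes} finishes the proof. \qed

\section{Proof of Theorem~\ref{thm:lower}}

All three designs are one-way layouts, meaning that each row is a standard basis vector. The variable $X_1\ttop(\hat\beta_0-\beta)$ is then the average error in the group of the first observation. Call $F$ and $F'$ \emph{$k$-equivalent} if $(\ve_2-\ve_1,\dots,\ve_k-\ve_1)$ has the same law under both. Equivalently, $\prod_{j\leq k}\varphi_F(t_j)=\prod_{j\leq k}\varphi_{F'}(t_j)$ whenever $t_1+\dots+t_k=0$.

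\paragraph{Reduction to testing.} Let $F$ and $F'$ be $k$-equivalent, with variance $\sigma^2$. Suppose that, with probability tending to $1$, all groups have size at most $k$, and the group of the first observation has a fixed size $k'$. Suppose also that the $k'$-fold convolutions of $F$ and $F'$ differ. On this event, the two targets are fixed laws at a distance $2\delta>0$.

Give $\beta$ the prior $N(0,n^4I)$. In each non-empty group, the data amount to the first response and the differences from it. Given the errors, that response has law $N(\ve_j,n^4)$ for some $j$, which is within $|\ve_j|/n^2$ of $N(0,n^4)$ in total variation. The differences have the same law under $F$ and $F'$. Hence, the two marginal laws of $(X,Y)$ are within $2\sigma/n+o(1)$ of each other in total variation. No law is at distance less than $\delta$ from both targets, so the two error probabilities, averaged over the prior, sum to at least $1-o(1)$. This implies the stated bound.

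\paragraph{Case (i).} Use groups of size $k=k'=2$. Let $F$ be a centered exponential law, and let $F'$ be its reflection. These laws are $2$-equivalent, their characteristic functions have no zeros, and their third moments differ.

\paragraph{Case (ii).} Use groups of size $k=k'$. Let $f$ be the density proportional to $(\sin(x/6)/x)^6$. It has a finite fourth moment, and its characteristic function $h$ vanishes outside $(-1,1)$. With $A:=k+1$, let $F^{\theta}$ have density $f(x)(1+\cos(Ax+\theta))$. Its characteristic function satisfies
$$\varphi_{F^\theta}(sA+u)=2^{-|s|}\exp(-\im s\theta)\,h(u)\qquad\text{for } s\in\{-1,0,1\},\ |u|<1,$$
and vanishes elsewhere. It agrees with $h$ near zero, so $F^\theta$ is a centered probability law whose variance does not depend on $\theta$. If $k$ points $t_j=s_jA+u_j$ of the above form sum to zero, then $A|\sum_js_j|<k$, and so $\sum_js_j=0$. The phases therefore cancel, and all the laws $F^\theta$ are $k$-equivalent. Take $F=F^0$ and $F'=F^{\pi/k}$. Their $k$-fold convolutions differ, since $\varphi_F(A)^k=2^{-k}=-\varphi_{F'}(A)^k$.

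\paragraph{Case (iii).} Let the group labels be i.i.d.\ uniform on $p=\lceil n^{1+\alpha}\rceil$ values. Then
$$\E[\tr(H_0)]=\sum_{i=1}^n(1-1/p)^{i-1}\leq n-\frac{n(n-1)}{4p}.$$
Fix an integer $k>1/\alpha$. The probability that some group has more than $k$ members is at most $n^{k+1}p^{-k}\to0$. The probability that the first observation shares its group is at most $n/p\to0$. The reduction thus applies with $k'=1$ and the two laws from case (ii). \qed

\section{Background results}\label{app:background}

\begin{lemma}[{\cite[Section 8]{bf81}}]\label{lem:mallows}
The following hold for laws on $\R$ with finite variance.
\begin{enumerate}\itemsep 0pt
\item[(a)] Convergence in $d_2$ is equivalent to weak convergence together with convergence of second moments.
\item[(b)] The empirical law of $n$ i.i.d.\ draws from $F$ converges to $F$ in $d_2$ almost surely.
\item[(c)] If $\xi,\xi'\in\R^n$ have i.i.d.\ entries from centered laws $G,G'$, then for every $w\in\R^n$, we have $d_2(\L(w\ttop\xi),\L(w\ttop\xi'))\leq\|w\|_2\,d_2(G,G')$.
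\item[(d)] If $U$ and $V$ have mean zero and $b\in\R$, then $d_2^2(\L(U+b),\L(V))=d_2^2(\L(U),\L(V))+b^2$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Theorems 3.1 and 6.7]{blm}}]\label{lem:conc}
Let $f$ be a bounded function of independent variables $\xi_1,\dots,\xi_n$.
\begin{enumerate}\itemsep 0pt
\item[(a)] If each $f_j$ is a bounded function that does not depend on $\xi_j$, then $\var(f)\leq\sum_j\E(f-f_j)^2$.
\item[(b)] Let $x^{(j)}$ be obtained from $x$ by replacing $x_j$ with $x_j'$. If $\sum_j\sup_{x_j'}(f(x)-f(x^{(j)}))^2\leq v$ for all $x$, then $\P(|f-\E f|>s)\leq2\exp(-s^2/(2v))$ for all $s>0$.
\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{rv13,rv09}]\label{lem:subg}
Let all entries below have mean $0$, variance $1$, and sub-Gaussian norm at most $K$.
\begin{enumerate}\itemsep 0pt
\item[(a)] If $z$ has independent entries, $A\succeq0$ is fixed, and $s>0$, then with probability at least $1-2\exp(-s)$,
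$$|z\ttop Az-\tr(A)|\leq\tfrac12\tr(A)+C_K\,s\,\|A\|\op .$$
\item[(b)] Let $W$ be an $m\times k$ matrix with i.i.d.\ entries, where $k\leq\kappa'm$ and $\kappa'<1$. Then its smallest singular value is at least $c_0\sqrt m$ with probability at least $1-2\exp(-c_0m)$, where $c_0>0$ depends only on $K$ and $\kappa'$.
\end{enumerate}
\end{lemma}
Part (a) is the Hanson--Wright inequality~\cite[Theorem 1.1]{rv13}, combined with $\|A\|_F^2\leq\|A\|\op\tr(A)$. Part (b) is a special case of~\cite[Theorem 1.1]{rv09}.

\end{document}
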